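\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}

\title{Separation and Poincar\'e profiles of 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the separation profile of every closed 3-manifold group. Only the case of geometric manifolds and their connected sums was known. For an irreducible non-geometric manifold, the answer depends on which kinds of geometric pieces are adjacent. It is $n^{2/3}$ if two Seifert pieces are adjacent, $n^{1/2}$ if all pieces are hyperbolic, and $n^{3/5}$ otherwise. We also compute the $L^p$-Poincar\'e profiles of these manifolds for every finite $p\neq 2$, and up to a logarithmic factor for $p=2$.
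\end{abstract}

\tableofcontents

\section{Introduction}

The separation profile was introduced by Benjamini, Schramm and Tim\'ar \cite{BST} as a large-scale version of the planar separator theorem. For a graph $X$, the number $\mathrm{sep}_X(n)$ is the least $k$ such that every subgraph with at most $n$ vertices can be cut into components of at most half its size by deleting at most $k$ vertices. Among graphs of bounded degree, it is monotone under \emph{regular maps}, meaning Lipschitz maps whose fibres have bounded cardinality. It is therefore one of the few invariants that obstruct coarse embeddings. Hume, Mackay and Tessera \cite{HMT1} later placed it in a family of monotone invariants, the \emph{Poincar\'e profiles} $\Lambda^p$, with $\Lambda^1\simeq\mathrm{sep}$.

The problem of computing the profile for natural families of groups was raised in \cite{BST}. For 3-manifold groups, the geometric part of the answer is known. The spaces $\R^3$ and $\HH^3$ were treated in \cite{BST}, Nil in \cite{HMT1}, and the list of Thurston geometries was completed in \cite{HMT2}. Free products, and hence connected sums, were recently handled by Hume \cite{Hume}. This leaves the irreducible non-geometric manifolds, for which, as far as we know, no separation profile had been determined. They are the subject of this article.

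Such a manifold splits canonically along tori and Klein bottles into hyperbolic pieces and Seifert pieces with hyperbolic base \cite{AFW}. A piece that borders a one-sided Klein bottle, or lies on both sides of a torus, counts as adjacent to itself. We say that the manifold has type SS if two Seifert pieces are adjacent, type HH if all pieces are hyperbolic, and type HS otherwise.

\begin{thm}\label{main}
Let $M$ be a compact, orientable, irreducible, non-geometric 3-manifold with empty or toroidal boundary, and let $1\le p<\infty$. Define $D$ by the following table.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Type of $M$ & $D$ & Separation profile \\ \hline
HH & $\max(2,\,p)$ & $n^{1/2}$ \\ \hline
HS & $\max(2+p/2,\ p+1)$ & $n^{3/5}$ \\ \hline
SS & $p+2$ & $n^{2/3}$ \\ \hline
\end{tabular}
\end{center}
If $p\neq2$ or if $M$ has type SS, then $\Lambda^p_{\pi_1M}(n)\simeq n^{1-1/D}$. In the two remaining cases,
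$$n^{1-1/D}\lesssim\Lambda^2_{\pi_1M}(n)\lesssim n^{1-1/D}\log n.$$
\end{thm}

Every piece and every torus of the decomposition has separation profile $n^{1/2}$, so the larger exponents are created by the gluing. Together with the earlier results, the theorem yields a complete list.

\begin{cor}\label{list}
The separation profiles of closed 3-manifold groups are exactly
$$1,\quad n^{1/2},\quad (n\log n)^{1/2},\quad n^{3/5},\quad n^{2/3},\quad n^{3/4},\quad n/\log n.$$
\end{cor}

The exponent $3/5$ has the following origin. Take a $w\times q$ array of points in a plane separating a Seifert piece from a hyperbolic piece, with columns along the fibres. On the Seifert side, about $q^2$ vertices suffice to make the points of one column hard to separate. On the hyperbolic side, a subdivided copy of the plane does the same for one row, using about $w^3$ vertices. Cutting the resulting graph costs about $wq$, and its size is $wq^2+qw^3$. For $q=w^2$, these quantities are $w^3$ and $w^5$. Most of the work is to show that no subgraph does better.

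\begin{description}
\item[Step 1.] We use the Euclidean coordinates of the upper half-space as functions on a hyperbolic piece, extended by a constant beyond each cusp. The jumps at the cusps cost an extra logarithm. We remove it by flattening the coordinates near each cusp, on a ball whose radius is a geometric mean of two scales.
\item[Step 2.] With these functions, we cut the subgraphs that are centred at a hyperbolic piece, or at a plane between two hyperbolic pieces.
\item[Step 3.] For a subgraph centred at a Seifert piece, we make a sharp cut in that piece and a gradual cut in its neighbours. The best width of the gradual cut depends on the geometry of the neighbour, and determines $D$.
\end{description}

Several ingredients have precedents. Counting vertices by height is the method used for $\HH^d$ in \cite{BST}, following \cite{MTTV}. Cutting around a smallest ball that contains a fixed proportion of the vertices is the idea of \cite{HP}. The product of a tree with a line was studied in \cite{BS,HMT2}, and our argument with rows and columns is a variant of the product estimate of \cite{BST}.

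\paragraph{Organization.} Section \ref{prelim} collects some inequalities and describes a graph quasi-isometric to $\pi_1M$. The upper bounds are proved in Section \ref{upper} and the lower bounds in Section \ref{lower}. Section \ref{appli} gives applications, and Section \ref{open} contains open problems.

\section{Preliminaries}\label{prelim}

We fix $M$, $p$ and $D$ as in Theorem \ref{main}. The symbols $\lesssim$, $\simeq$ and the word ``bounded'' refer to constants that depend only on $p$ and on the model of $\pi_1M$ chosen below.

\subsection{Poincar\'e profiles}

For a real function $f$ on the vertices of a finite graph $S$, put
$$E_S(f)=\sum_{\text{edges } vv'}|f(v)-f(v')|^p,\qquad V_S(f)=\min_{c\in\R}\sum_{v\in S}|f(v)-c|^p.$$
We call $E_S(f)$ the \emph{energy} of $f$. Let $h_p(S)$ be the infimum of $(E_S(f)/V_S(f))^{1/p}$ over non-constant $f$. For a graph $X$ of bounded degree, $\Lambda^p_X(n)$ is the supremum of $|S|\,h_p(S)$ over the subgraphs with $2\le|S|\le n$. Up to constants, this is the definition of \cite{HMT1}. It is proved there that $\Lambda^p$ is monotone under regular maps and that $\Lambda^1\simeq\mathrm{sep}$ \cite[Theorem 1 and Proposition 6.5]{HMT1}.

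All our upper bounds come from the next observation.

\begin{lemma}\label{cover}
Let $S$ be a graph with $n$ vertices, and let $f_1,\dots,f_k:S\to[0,1]$ be boundedly many functions, each non-zero on at most $n/2$ vertices. If $\sum f_i\ge1$ on at least $n/2$ vertices, then $h_p(S)^p\lesssim \max_iE_S(f_i)/n$.
\end{lemma}

\begin{proof}
Some $f=f_i$ satisfies $\|f\|_p^p\gtrsim n$. It vanishes on half of $S$, so $|c|(n/2)^{1/p}\le\|f-c\|_p$ for every $c$. Hence $\|f\|_p\le3\|f-c\|_p$, and $V_S(f)\gtrsim n$.
\end{proof}

For the lower bounds, we map model graphs into $X$.

\begin{lemma}\label{transfer}
Let $\Omega$ be a finite connected graph of bounded degree with $h_p(\Omega)\gtrsim1/L$, where $L\ge1$. Let $\varphi:\Omega\to X$ be a regular map with bounded constants. If $|\Omega|$ is large, then $X$ has a subgraph $S$ with $|S|\simeq|\Omega|$ and $h_p(S)\gtrsim1/L$.
\end{lemma}

\begin{proof}
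Join the images of adjacent vertices by geodesics, and let $S$ be their union. These geodesics have bounded length and bounded overlap. So $|S|\simeq|\Omega|$, and every $f$ on $S$ satisfies $E_\Omega(f\circ\varphi)\lesssim E_S(f)$ and $V_S(f)\lesssim V_\Omega(f\circ\varphi)+E_S(f)$.
\end{proof}

The following inequalities are standard; see \cite{HMT1} for trees and grids in this context. We write $\bar f$ for the mean of $f$.

\begin{lemma}\label{ineq}
\begin{itemize}
\item[(i)] Let $A$ be a complete binary tree with root $o$. For a branch $\gamma$ from $o$ to a leaf, let $\mathrm{var}(\gamma)$ be the sum of the absolute increments of $f$ along $\gamma$. The average of $\mathrm{var}(\gamma)^p$ over all branches is $\lesssim E_A(f)$. Consequently $\sum_A|f-f(o)|^p\lesssim|A|\,E_A(f)$.
\item[(ii)] On a path or rectangular grid with sides at most $L$, we have $\sum|f-\bar f|^p\lesssim L^pE(f)$.
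\item[(iii)] If $p<2$, then on every square grid we have $\max|f-\bar f|^p\lesssim E(f)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The $k$th edge of a random branch is uniformly distributed among $2^k$ edges. By Minkowski's inequality, the $L^p$-norm of $\mathrm{var}$ is at most $\sum_k(2^{-k}E_A(f))^{1/p}$. It follows that the sum of $|f-f(o)|^p$ over level $k$ is $\lesssim2^kE_A(f)$.

(ii) For a path, this is H\"older's inequality. For a grid, apply it to the rows and then to the sequence of their means.

(iii) Join a given vertex to the whole grid by nested squares with sides $\simeq2^k$. By (ii), the means over two consecutive squares differ by $\lesssim(2^{k(p-2)}E(f))^{1/p}$. This is summable in $k$.
\end{proof}

\subsection{A combinatorial model}

Passing to a finite cover changes neither the profiles nor the type. So we may assume that $M$ is split along tori, and that each Seifert piece is the product of a circle with a surface of negative Euler characteristic \cite{AFW,KL}. The fibres of two adjacent Seifert pieces are linearly independent in the group $\Z^2$ of their common torus.

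To each vertex of the Bass--Serre tree we attach, equivariantly, a graph called a \emph{piece}. It contains a set of vertices, called a \emph{wall}, for each boundary plane.

\begin{itemize}
\item A \emph{Seifert piece} is the Cayley graph $T\times\Z$ of $F\times\Z$, where $F$ is a non-abelian free group with Cayley tree $T$. Its walls are the cosets $g\langle b\rangle\times\Z$, where $b$ ranges over finitely many cyclically reduced words. Such a wall lies in $\ell\times\Z$, where $\ell$ is the axis of $gbg^{-1}$. Each point of $T$ lies on the lines $\ell$ of boundedly many walls.
\item For a \emph{hyperbolic piece}, let $N$ be the complement in $\HH^3$ of an invariant family of open horoballs with disjoint closures, one at each parabolic point. On each boundary horosphere, choose equivariantly one orbit of its stabiliser. These planar lattices are the walls, and their union is the vertex set. Two vertices are adjacent when their distance in the path metric of $N$ is less than a large fixed constant.
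\end{itemize}

The stabiliser $\Z^2$ of an edge of the Bass--Serre tree acts simply transitively on one wall in each of the two corresponding pieces. We join these two walls, equivariantly, by a perfect matching, whose edges we call \emph{rungs}. The result is a connected graph $X$ of bounded degree on which $\pi_1M$ acts geometrically.

\begin{definition}
Deleting the rungs between two matched walls splits $X$ into two \emph{sides}. Each side contains one of the two walls, its \emph{boundary wall}. The piece containing that wall is the \emph{first piece} of the side. A side is \emph{hyperbolic} or \emph{Seifert} according to its first piece. The \emph{outer sides} of a piece $Q$ are the components of $X\setminus Q$, and the \emph{inner sides} of $Q$ are their complements.
\end{definition}

By Kapovich and Leeb \cite[Theorem 1.1]{KL}, the universal cover of $M$ is bi-Lipschitz to that of a compact non-positively curved manifold, by a map preserving the decomposition. In particular, walls are undistorted in $X$. Applying McShane's extension theorem to each coordinate, we obtain:

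\begin{fact}\label{mcshane}
An affine map from a wall to $\R^2$ with bounded Lipschitz constant extends to a map $X\to\R^2$ with bounded Lipschitz constant.
\end{fact}

\subsection{Coordinates on a hyperbolic side}

Let $Y$ be a hyperbolic side with first piece $Q$. Place $N$ in the upper half-space $\{(z,t):z\in\R^2,\ t>0\}$ so that the boundary wall lies in $\{t=1\}$. Every other horoball is a Euclidean ball tangent to $\{t=0\}$ at a point $\xi$, called a \emph{cusp}. The Euclidean diameter $\rho_\xi\le1$ of the horoball is the \emph{size} of the cusp. Since the horoballs are disjoint,
\begin{equation}\label{apart}
|\xi-\xi'|^2\ge\rho_\xi\rho_{\xi'}\qquad\text{for }\xi\ne\xi'.
\end{equation}
From now on, balls are Euclidean and closed unless stated otherwise.

\begin{definition}
The \emph{coordinate map} $y:Y\to\R^3$ sends each vertex of $Q$ to its position, and sends the whole outer side attached at a cusp $\xi$ to the point $\xi$.
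\end{definition}

Let $\iota$ be the inversion with centre $\xi$ and radius $\sqrt{\rho_\xi}$. It is a hyperbolic isometry taking the horosphere at $\xi$ to $\{t=1\}$, and
\begin{equation}\label{inv}
|\iota x-\xi|=\frac{\rho_\xi}{|x-\xi|},\qquad|\iota x-\iota x'|=\frac{\rho_\xi\,|x-x'|}{|x-\xi|\,|x'-\xi|}.
\end{equation}

\begin{fact}\label{count}
\begin{itemize}
\item[(i)] An edge of $Q$ with an endpoint at height $t$ has Euclidean length $\lesssim t$. A rung at $\xi$ changes $y$ by at most $\rho_\xi$. In particular, $y$ is Lipschitz.
\item[(ii)] If $s\le R$, a ball of radius $R$ contains $\lesssim(R/s)^2$ vertices of $Q$ of height at least $s$, and $\lesssim(R/s)^2$ cusps of size at least $s$.
\item[(iii)] If $s\le\rho_\xi$, the wall at $\xi$ has $\lesssim(\rho_\xi/s)^2$ vertices at distance at least $s$ from $\xi$.
\end{itemize}
\end{fact}

\begin{proof}
Edges of $Q$ have bounded hyperbolic length, which gives (i). The vertices of $Q$ are uniformly separated in $\HH^3$. So a ball of radius $R$ contains $\lesssim(R/h)^2$ of them with height in $[h,2h]$ when $h\le R$, and boundedly many with height above $R$. This and \eqref{apart} give (ii). For (iii), apply $\iota$ and count lattice points in a disc of radius $\rho_\xi/s$.
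\end{proof}

\section{Upper bounds}\label{upper}

This section establishes the upper bounds of Theorem \ref{main}, in the following form.

\begin{prop}\label{up}
Every subgraph $S\subset X$ with $n\ge2$ vertices satisfies $h_p(S)\lesssim n^{-1/D}$, with an extra factor $\log n$ if $p=2$ and the type is not SS.
\end{prop}

We fix $S$, and we may assume that $n$ is large. For $m\ge1$, put
$$\theta(m)=\begin{cases}m^{2-p}&\text{if }p<2,\\(1+\log m)^2&\text{if }p=2,\\1&\text{if }p>2.\end{cases}$$

\subsection{Flattening the cusps}

Our main estimate concerns a perturbation of the coordinate map.

\begin{lemma}\label{flat}
Let $Y$ be a hyperbolic side and let $0<\eta\le R$. There is a map $y':Y\to\R^3$, equal to $y$ on the boundary wall, with the following properties.
\begin{itemize}
\item[(a)] For all $v,v'$, we have $|y'(v)-y(v)|\le\sqrt{R\eta}$ and $|y'(v)-y'(v')|\le2|y(v)-y(v')|$.
\item[(b)] For every ball $B$ of radius $R$,
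$$\sum\min\big(R,|y'(v)-y'(v')|\big)^p\ \lesssim\ R^p\,\theta(R/\eta)+\eta^p\,|S\cap y^{-1}(B)|.$$
The sum is over the edges $vv'$ of $S\cap Y$ with an endpoint in $y^{-1}(B)$, except the rungs at cusps of size greater than $R$.
\end{itemize}
\end{lemma}

\begin{proof}
For each cusp with $\eta\le\rho_\xi\le R$, put $r_\xi=\frac12\sqrt{\rho_\xi\eta}$. Two such cusps satisfy $r_\xi+r_{\xi'}\le\sqrt{\rho_\xi\rho_{\xi'}}$. By \eqref{apart}, the balls $B(\xi,r_\xi)$ have disjoint interiors. They form a locally finite family and do not reach height $1$. Let $\Psi:\R^3\to\R^3$ be the identity outside these balls, and set
$$\Psi(\xi+su)=\xi+\max(0,2s-r_\xi)\,u\qquad(0\le s\le r_\xi,\ |u|=1).$$
The map $\Psi$ is $2$-Lipschitz, preserves each ball, and collapses $B(\xi,r_\xi/2)$ to $\xi$. So $y'=\Psi\circ y$ satisfies (a).

For (b), write $m=R/\eta$. Only the edges of the first piece $Q$ and the rungs at its cusps contribute. Edges of $Q$ with an endpoint below height $\eta$, and rungs at cusps of size less than $\eta$, contribute $\lesssim\eta^p$ each. This accounts for the second term. By Fact \ref{count}(i) and (ii), the other edges of $Q$ contribute
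$$\lesssim\sum_{1\le2^k\le2m}4^k(2^{-k}R)^p\lesssim R^p\theta(m).$$

Now consider a cusp $\xi$ of size $\rho\in[\eta,R]$. A rung at $\xi$ with endpoint $v\in Q$ changes $y'$ by at most $2|v-\xi|$, and does not change it if $|v-\xi|\le r_\xi/2$. By Fact \ref{count}(iii), the rungs at $\xi$ contribute
$$\lesssim\sum_{1\le2^k\le4\sqrt{\rho/\eta}}4^k(2^{-k}\rho)^p\lesssim
\begin{cases}\rho^p(\rho/\eta)^{1-p/2}&\text{if }p<2,\\ \rho^2(1+\log m)&\text{if }p=2,\\ \rho^p&\text{if }p>2.\end{cases}$$
The relevant cusps lie within $2R$ of the centre of $B$. For $1\le2^j\le m$, there are $\lesssim4^j$ of them with size in $(2^{-j-1}R,2^{-j}R]$. When $p<2$, their total contribution is
$$\lesssim R^pm^{1-p/2}\sum_{1\le2^j\le m}2^{j(1-p/2)}\lesssim R^pm^{2-p}.$$
The same summation gives $R^2(1+\log m)^2$ when $p=2$, and $R^p$ when $p>2$.
\end{proof}

\subsection{Cutting in a hyperbolic piece}

\begin{definition}
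A function on a subgraph of $S$ is \emph{small} if it is non-zero on at most $n/2$ vertices. A \emph{$K$-cover} of a subgraph $S'\subset S$ is a family of boundedly many small functions $S'\to[0,1]$, each of energy $\lesssim K$ on $S'$, whose sum is at least $1$.

A piece is \emph{central} if each of its outer sides contains at most $n/2$ vertices of $S$. A hyperbolic side is \emph{focused} if its coordinate map sends more than $n/2$ vertices of $S$ into a single ball of radius $1$.
\end{definition}

\begin{prop}\label{hyp}
\begin{itemize}
\item[(i)] If $Y$ is an unfocused hyperbolic side, then $S\cap Y$ has a $\theta(\sqrt n)$-cover.
\item[(ii)] If $Y$ and $X\setminus Y$ are both unfocused hyperbolic sides, then $S$ has a $\theta(\sqrt n)$-cover.
\item[(iii)] If $Q$ is a central hyperbolic piece whose inner sides are all focused, then $S$ has a $\theta(\sqrt n)$-cover.
\end{itemize}
\end{prop}

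\begin{proof}
In each case we choose a subgraph $Z\subset X$ and a map $y:Z\to\R^3$.

In (i), take $Z=Y$ with its coordinate map. We may assume that $|S\cap Y|>n/2$, since otherwise the constant function $1$ is a cover. In (ii), take $Z=X$. On $Y$, use its coordinate map. On $X\setminus Y$, use its coordinate map followed by $(z,t)\mapsto(\alpha(z),2-t)$. Here $\alpha$ is the affine map for which the two ends of each rung between the sides get the same image. Its distortion is bounded, because there are finitely many orbits of walls. In (iii), take for $Z$ any inner side of $Q$, with its coordinate map.

Let $B(a,R)$ be a ball of least radius whose preimage contains more than $n/2$ vertices of $S$.

\begin{claim}\label{big}
We have $R>0$. Moreover, there is a bounded $\kappa$ such that only boundedly many rungs at cusps of size greater than $\kappa R$ have an endpoint in $y^{-1}(B(a,4R))$.
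\end{claim}

In (i) and (ii), it is enough to show that $R\gtrsim1$, because cusps have size at most $1$. In (i), we have $R>1$ by assumption. In (ii), suppose that $R$ is less than a small constant. If the preimage of $B(a,R)$ meets both sides, then the ball lies in $\{1/2\le t\le3/2\}$, so its preimage has bounded cardinality. This is impossible for large $n$. If the preimage lies in one side, then that side is focused, contrary to the assumption.

Consider (iii). We have $R\le1$ because $Z$ is focused, and $R>0$ because $Q$ is central. Let $\xi$ be a cusp carrying rungs, let $\rho$ be its size, and put $d=\max(|a-\xi|,10R)$. We first show that
\begin{equation}\label{depth}
d^2\ge\rho R/32.
\end{equation}
Suppose not. Then $d<\rho/320$. Consider the inner side of $Q$ bounded by the wall at $\xi$. Its coordinate map is $\iota\circ y$ on its intersection with $Z$, and equals $\iota(\infty)=\xi$ on $X\setminus Z$. This side is focused, so it contains a set $W$ of more than $n/2$ vertices of $S$ whose coordinates have diameter at most $2$. Some $v_0\in W$ lies in $y^{-1}(B(a,R))$. Put $x_0=y(v_0)$, so that $|x_0-\xi|\le2d$. By \eqref{inv}, we have $|\iota x_0-\xi|\ge\rho/(2d)>2$, hence $W\subset Z$. For $x\in y(W)$, the second identity in \eqref{inv} gives
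$$|x-x_0|\le\frac{2\,(2d+|x-x_0|)\,2d}{\rho}\le\frac R4+\frac{|x-x_0|}2.$$
Thus $y(W)\subset B(x_0,R/2)$, which contradicts the minimality of $R$. This proves \eqref{depth}.

Take $\kappa=3200$ and suppose that $\rho>\kappa R$. By \eqref{depth}, we have $d=|a-\xi|>10R$. So $B(a,4R)$ stays at distance at least $d/2$ from $\xi$, and its image under $\iota$ has diameter $\lesssim\rho R/d^2\lesssim1$. Hence $B(a,4R)$ misses $\xi$ and contains boundedly many vertices of the wall at $\xi$. Finally, only boundedly many disjoint horoballs of size greater than $R$ can meet $B(a,4R)$. The claim follows.

\medskip
Enlarge $\kappa$ so that, in the coordinates of each side involved, $B(a,4R)$ is contained in a ball of radius $\kappa R$. Apply Lemma \ref{flat} to each of these sides, with radius $\kappa R$ and $\eta=\kappa R/\sqrt n$. We obtain $y':Z\to\R^3$ with $|y'-y|\lesssim Rn^{-1/4}$. As $n$ is large, $|y'-y|\le R/4$.

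Cover $B(a,3R)$ by boundedly many balls $B(a_k,R/8)$, $k\ge1$, with centres in $B(a,3R)$. Choose $(8/R)$-Lipschitz functions $u_k:\R^3\to[0,1]$ as follows. For $k\ge1$, the function $u_k$ is $1$ on $B(a_k,R/8)$ and $0$ outside $B(a_k,R/4)$. The function $u_0$ is $0$ on $B(a,2R)$ and $1$ outside $B(a,3R)$.

The functions $\psi_k=u_k\circ y'$ have sum at least $1$. They are small on $S\cap Z$, because $\psi_0$ vanishes on $y^{-1}(B(a,R))$ and $\psi_k$ is supported in $y^{-1}(B(a_k,R/2))$ for $k\ge1$. Each of them is constant outside $y^{-1}(B(a,4R))$. In case (ii), none of them varies along a rung between the two sides. By Lemma \ref{flat}(b) and Claim \ref{big}, their energies are
$$\lesssim\theta(\sqrt n)+n^{1-p/2}+1\lesssim\theta(\sqrt n).$$
This proves (i) and (ii). In (iii), extend $\psi_0$ by $1$ and the other functions by $0$ on $X\setminus Z$. They remain small. Since $R\le1$, the ball $B(a,4R)$ contains boundedly many vertices of the boundary wall, so the energies increase by a bounded amount.
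\end{proof}

\subsection{Cutting in a Seifert piece}

\begin{prop}\label{seif}
Let $Q$ be a Seifert piece. Suppose that every Seifert outer side of $Q$ contains at most $n/2$ vertices of $S$, and that every hyperbolic outer side of $Q$ is unfocused. Then the conclusion of Proposition \ref{up} holds.
\end{prop}

\begin{proof}
Put $L=n^{1/D}$ and $w=\max(1,L^{1-p/2})$. The type is HS or SS, and
\begin{equation}\label{budget}
n/L^p=wL\ \text{ in type HS},\qquad n/L^p=L^2\ \text{ in type SS}.
\end{equation}
We construct functions as in Lemma \ref{cover} with energies $\lesssim n/L^p$, up to a factor $\log^2n$ when $p=2$ in type HS.

\medskip\noindent\emph{A retraction.} Write $Q=T\times\Z$. Each outer side $Y$ is attached along a wall lying in a plane $\ell_Y\times\R$. We map $Y$ to this plane so that the two ends of each rung between $Q$ and $Y$ have the same image. If $Y$ is Seifert, we use Fact \ref{mcshane}. If $Y$ is hyperbolic, we use the horizontal component of the map $y'$ from Lemma \ref{flat}, with $R=1$ and $\eta=w/L$, followed by the appropriate affine map. Together with the identity on $Q$, this defines a Lipschitz map
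$$(\tau,\zeta):X\to T\times\R.$$
Translate $\zeta$ so that $0$ is a median of $\zeta$ on $S$. Choose a point $o$ of the metric tree $T$ such that each component $T_j$ of $T\setminus\{o\}$ contains $\tau(v)$ for at most $n/2$ vertices $v\in S$. Call an outer side $Y$ \emph{special} if $o\in\ell_Y$. There are boundedly many components $T_j$ and boundedly many special sides. For a special side, put $w_Y=L$ if $Y$ is Seifert and $w_Y=w$ if $Y$ is hyperbolic.

\medskip\noindent\emph{The functions.} Let $\beta=\min(1,d(\tau,o)/w_Y)$ on each special side $Y$, and $\beta=1$ elsewhere. Define
$$f_\pm=\min\big(1,\max(0,\pm\zeta)/L\big),\qquad\chi=1-f_+-f_-,$$
$$g_j=\chi\,\beta\,\mathbf 1_{\{\tau\in T_j\}},\qquad g_Y=\chi\,(1-\beta)\,\mathbf 1_Y\quad(Y\text{ special}).$$
The functions $f_\pm$, $g_j$ and $g_Y$ sum to $1$, except at the $O(L)$ vertices of $Q$ with $\tau=o$ and $|\zeta|<L$. All of them are small, with the possible exception of $g_Y$ when $Y$ is hyperbolic. The functions $f_\pm$ have energy $\lesssim n/L^p$.

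Let $g$ be one of the $g_j$ or $g_Y$. For a special side $Y$, let $\Delta_Y$ be the rectangle of $\ell_Y\times\R$ defined by $d(\tau,o)\le w_Y+C$ and $|\zeta|\le L$, where $C$ is a Lipschitz constant for $\tau$. Along an edge of $X$, the function $g$ varies by $O(1/L)$, except possibly in three cases.
\begin{itemize}
\item The edge lies in $Q$, projects onto an edge of $T$ containing $o$, and satisfies $|\zeta|<L$. There are $\lesssim L$ such edges.
\item The edge is a rung from $Q$ to a special side $Y$, and its image lies in $\Delta_Y$. There are $\lesssim w_YL$ such edges.
\item The edge lies in a special hyperbolic side $Y$, and one of its endpoints maps into $\Delta_Y$.
\end{itemize}
In the last case, $g$ varies by $\lesssim\min(1,|y'(v)-y'(v')|)/w$. The $y$-coordinates of the vertices that map into $\Delta_Y$ are covered by $\lesssim wL$ unit balls with bounded overlap. By Lemma \ref{flat}(b), the edges of $S$ of the last kind contribute
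$$\lesssim w^{-p}\big(wL\,\theta(L/w)+n(w/L)^p\big)=w^{1-p}L\,\theta(L/w)+n/L^p.$$
If $p<2$, the first term on the right is $L^{3-p}/w=wL$. If $p>2$, it is $L=wL$. If $p=2$, it is $L(1+\log L)^2$. A Seifert outer side can only occur in type SS. So \eqref{budget} shows that the energy of $g$ has the required bound.

Finally, let $Y$ be a special hyperbolic side. Replace $g_Y$ by the products $g_Y\psi_k$, where $(\psi_k)$ is the cover of $S\cap Y$ given by Proposition \ref{hyp}(i). These products are small, and their sum is at least $g_Y$. Counting the rungs to $Q$ as before, their energies are $\lesssim E_S(g_Y)+\theta(\sqrt n)+wL$. Since $D>\max(2,p)$, we have $\theta(\sqrt n)\lesssim n/L^p$. Lemma \ref{cover} now applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{up}]
A median of $S$ in the Bass--Serre tree is a central piece $Q$. If $Q$ is Seifert, apply Proposition \ref{seif}. If $Q$ is hyperbolic and all its inner sides are focused, apply Proposition \ref{hyp}(iii).

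Otherwise, $Q$ is hyperbolic and has an unfocused inner side $Y$. The side $X\setminus Y$ contains at most $n/2$ vertices of $S$. If it is hyperbolic, then it is unfocused, and Proposition \ref{hyp}(ii) applies. If it is Seifert, then its first piece satisfies the hypotheses of Proposition \ref{seif}, because its outer sides are $Y$ and subsets of $X\setminus Y$.

Whenever Proposition \ref{hyp}(ii) or (iii) is used, Lemma \ref{cover} gives $h_p(S)^p\lesssim\theta(\sqrt n)/n$. This means $h_p(S)\lesssim n^{-1/\max(2,p)}$, with an extra factor $\log n$ if $p=2$. This bound suffices in all three types.
\end{proof}

\section{Lower bounds}\label{lower}

We now construct subgraphs that match the upper bounds. Together with Proposition \ref{up}, the next statement proves Theorem \ref{main}.

\begin{prop}\label{low}
For every large integer $L$, the graph $X$ has a subgraph $S$ with $|S|\simeq L^D$ and $h_p(S)\gtrsim1/L$.
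\end{prop}

\subsection{Mixers}

Fix a large integer $L$. All implicit constants below are independent of $L$.

\begin{definition}
A \emph{$k$-mixer} is a connected graph $U$ of bounded degree with $\lesssim kL^p$ vertices, $k$ of which are called \emph{terminals}, such that every function $f$ on $U$ admits a constant $c$ with
$$\sum_{\text{terminals}}|f-c|^p\lesssim E_U(f)\qquad\text{and}\qquad\sum_U|f-c|^p\lesssim L^pE_U(f).$$
\end{definition}

\begin{lemma}\label{array}
Consider an array of vertices with $w$ columns and $q$ rows. Attach a $q$-mixer to each column and a $w$-mixer to each row, along their terminals. The resulting graph $\Omega$ satisfies $h_p(\Omega)\gtrsim1/L$.
\end{lemma}

\begin{proof}
Let $f$ have energy $E$, and let $c_i$ and $r_j$ be the constants given by the columns and the rows. Comparing both with the value of $f$ at the vertex $(i,j)$, we get $\sum_{i,j}|c_i-r_j|^p\lesssim E$. So one of the $r_j$, say $c$, satisfies $q\sum_i|c_i-c|^p\lesssim E$. The triangle inequality then gives $w\sum_j|r_j-c|^p\lesssim E$. Therefore
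\[
\sum_\Omega|f-c|^p\lesssim L^pE+qL^p\sum_i|c_i-c|^p+wL^p\sum_j|r_j-c|^p\lesssim L^pE.\qedhere
\]
\end{proof}

We use one mixer for each geometry.

\begin{lemma}\label{smix}
Let $A$ be a complete binary tree with root $o$ and $|A|\simeq L^p$. Then $A\times\{1,\dots,L\}$ is an $L$-mixer with terminals $(o,j)$.
\end{lemma}

\begin{proof}
Let $a_j$ and $E_j$ be the mean and the energy of $f$ on $A\times\{j\}$. By Lemma \ref{ineq}(i),
$$|f(o,j)-a_j|^p\lesssim E_j\qquad\text{and}\qquad\sum_{A\times\{j\}}|f-a_j|^p\lesssim L^pE_j.$$
Let $c$ be the mean of the $a_j$. Lemma \ref{ineq}(ii) and Jensen's inequality give
$$\sum_j|a_j-c|^p\lesssim L^p\sum_j|a_{j+1}-a_j|^p\le L^pE(f)/|A|\lesssim E(f).$$
Both required inequalities follow.
\end{proof}

\begin{lemma}\label{hmix}
Assume that $p<2$, and put $w=\lceil L^{1-p/2}\rceil$ and $m=\lceil L^{p/2}\rceil$. Divide a $wm\times m$ grid into $w$ squares of side $m$. For each $i\le w$, take a complete binary tree $A_i$ with $|A_i|\simeq m$. Add edges, keeping the degree bounded, so that every branch of $A_i$ has a vertex adjacent to the $i$th square. The result is a $w$-mixer whose terminals are the roots $o_i$.
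\end{lemma}

\begin{proof}
There are $\lesssim wm^2\simeq wL^p$ vertices. Let $c$ be the mean of $f$ on the grid, and $a_i$ its mean on the $i$th square. Since $wm\lesssim L$, Lemma \ref{ineq}(ii) gives
$$m^2\sum_i|a_i-c|^p\le\sum_{\text{grid}}|f-c|^p\lesssim L^pE(f).$$
So $\sum_i|a_i-c|^p\lesssim E(f)$. Let $E_i$ be the energy on the subgraph spanned by $A_i$ and the $i$th square. By Lemma \ref{ineq}(i), some branch $\gamma$ of $A_i$ has $\mathrm{var}(\gamma)^p\lesssim E_i$. Follow this branch to the square and apply Lemma \ref{ineq}(iii). We get $|f(o_i)-a_i|^p\lesssim E_i$, and hence $\sum_i|f(o_i)-c|^p\lesssim E(f)$. Finally, Lemma \ref{ineq}(i) gives $\sum_i\sum_{A_i}|f-c|^p\lesssim mE(f)\lesssim L^pE(f)$.
\end{proof}

\subsection{Placing mixers in the pieces}

\begin{proof}[Proof of Proposition \ref{low}]
By Lemma \ref{transfer}, it suffices to map suitable graphs regularly into $X$.

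\medskip\noindent\emph{Type HH.} The group $\pi_1M$ contains $\Z^2$ and a non-abelian free group. By Lemma \ref{ineq}, we can use an $L\times L$ grid if $p\le2$, and a binary tree with $\simeq L^p$ vertices if $p\ge2$.

\medskip\noindent\emph{Mixers in a Seifert piece.} Consider a wall $\langle b\rangle\times\Z\subset\ell\times\Z$. The tree $T$ has valence at least $4$, so it contains a binary tree $A$, of any given depth, that is rooted at $1$ and meets $\ell$ only there. The translates of $A$ by powers of $b$ are disjoint. We can therefore attach pairwise disjoint copies of the mixer of Lemma \ref{smix} to segments in distinct fibres of the wall. The same holds, up to a bounded stretching, for arithmetic progressions of bounded step. A single copy has $\simeq L^{p+1}$ vertices, which settles type HS for $p\ge2$.

\medskip\noindent\emph{Type SS.} Identify two matched walls of Seifert pieces with $\Z^2$, and let $e_1,e_2$ be the two fibre vectors. They are linearly independent. So the rows of the array $\{ie_1+je_2:1\le i,j\le L\}$ lie in distinct fibres of one piece, and its columns lie in distinct fibres of the other. Attach mixers on both sides. Lemma \ref{array} gives a graph with $\simeq L^{p+2}$ vertices and $h_p\gtrsim1/L$.

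\medskip\noindent\emph{Type HS with $p<2$.} Take a wall of a Seifert piece that is matched with a wall of a hyperbolic piece. Place the latter in $\{t=1\}$, and let $v$ be one of its vertices. Let $w$ and $m$ be as in Lemma \ref{hmix}, and put $\Pi=\{t=1/m\}$. We construct the trees and then the grids of the row mixers.

The group of the hyperbolic piece contains a Schottky subgroup. The orbit of $v$ under the semigroup generated by high powers of two free generators is an infinite binary tree $A'$, quasi-isometrically embedded in $\HH^3$. We realise its edges by paths of bounded length in $N$. Its branches are uniform quasi-geodesics that never rise above height $1$. So they stay within bounded Euclidean distance of $v$, and a vertex $x$ of $A'$ has height $\simeq e^{-d_{\HH^3}(v,x)}$. If the powers are high enough, the vertices of depth $k$ thus have height $\lesssim2^{-k}$. Truncate $A'$ so that it has $\simeq m$ vertices and its leaves lie below $\Pi$.

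Choose independent lattice vectors $e_1,e_2$, with $e_2$ along the Seifert fibre. Take them long enough, independently of $L$, that the vertical projection of $A'$ lies well inside the parallelogram with sides $e_1,e_2$ centred at $v$. Our array is
$$\{v+ie_1+je_2:\ 1\le i\le w,\ 1\le j\le L\}.$$
Each of its vertices carries a translate of $A'$ and a translate of the parallelogram. In $\Pi$, consider a square grid with edge vectors $e_1/m$ and $e_2/m$. Its edges have bounded hyperbolic length, and its vertices are uniformly separated in $\HH^3$. Below each parallelogram lies an $m\times m$ square of this grid, so below each row lies a $wm\times m$ rectangle.

The plane $\Pi$ enters some horoballs, and we must move it into $N$. If $\rho_\xi>1/m$, then $\Pi$ meets the horoball at $\xi$ in a disc. The inversion with centre $\xi$ and radius $\sqrt{\rho_\xi/m}$ fixes the boundary circle of this disc. It takes the disc onto the part of the horosphere that lies above $\Pi$. Using these inversions on the discs, and the identity on $\Pi\cap N$, we obtain a map $\Phi:\Pi\to N$ that preserves the hyperbolic lengths of paths.

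A hyperbolic ball of bounded radius meets boundedly many of the horospheres. Its preimage under $\Phi$ is therefore a union of boundedly many sets of bounded hyperbolic diameter. Hence $\Phi$, followed by the choice of a nearest vertex in $N$, is a regular map from the grid to the piece, with constants independent of $m$.

On each branch of each translate of $A'$, consider the first vertex $x$ below $\Pi$. The path leading to $x$ from its parent meets $\Pi\cap N$, where $\Phi$ is the identity. So $x$ is at bounded distance in $X$ from the image of a grid vertex in the corresponding square. Join $x$ to this vertex by an edge. Each grid vertex receives boundedly many such edges.

We have now attached a mixer of Lemma \ref{hmix} to each row, and the union of these mixers maps regularly to the hyperbolic piece. Attach mixers of Lemma \ref{smix} to the columns, in the Seifert piece. By Lemma \ref{array}, the resulting graph has $h_p\gtrsim1/L$. It has $\simeq wL^{p+1}\simeq L^{2+p/2}$ vertices, as required.
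\end{proof}

\section{Applications}\label{appli}

\paragraph{Closed manifolds.} We combine Theorem \ref{main} with the geometric cases.

\begin{proof}[Proof of Corollary \ref{list}]
We may assume that the manifold is orientable. Its group is the free product of the groups of its prime summands, and the separation profile of a free product is the maximum of the profiles of the factors; see \cite{Hume}. Indeed, by \cite{DN}, the profile is equivalent to the largest treewidth of a subgraph with at most $n$ vertices. The treewidth of a graph is attained on one of its blocks, and every block of the standard Cayley graph of a free product lies in a coset of a factor.

For geometric summands, the profiles are as follows \cite[Section 1]{HMT2}.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\mathbb S^3$, $\mathbb S^2\times\R$ & $\HH^3$ & $\HH^2\times\R$, $\widetilde{\mathrm{SL}}_2$ & $\R^3$ & Nil & Sol\\ \hline
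$1$ & $n^{1/2}$ & $(n\log n)^{1/2}$ & $n^{2/3}$ & $n^{3/4}$ & $n/\log n$\\ \hline
\end{tabular}
\end{center}
The other summands are covered by Theorem \ref{main}. The value $n^{3/5}$ is attained by gluing the exterior of the trefoil knot to the exterior of the figure-eight knot.
\end{proof}

\paragraph{Knots.} The group of a non-trivial torus knot is virtually $F\times\Z$, so it has separation profile $n^{1/2}$ \cite{BST}. The same holds for a hyperbolic knot, whose group contains $\Z^2$ and maps regularly to $\HH^3$. Theorem \ref{main} covers all satellite knots. For example, the profile is $n^{1/2}$ for a Whitehead double of the figure-eight knot, $n^{3/5}$ for the sum of two figure-eight knots, and $n^{2/3}$ for the sum of two trefoils.

\paragraph{Coarse embeddings.} Monotonicity of the separation profile has the following consequence.

\begin{cor}
Order the types by $\mathrm{HH}<\mathrm{HS}<\mathrm{SS}$, and let $M$ and $M'$ be as in Theorem \ref{main}. If there is a regular map $\pi_1M\to\pi_1M'$, for instance a coarse embedding, then the type of $M$ is at most the type of $M'$.
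\end{cor}

\section{Open problems}\label{open}

\paragraph{The critical exponent.} For $p=2$, every scale contributes equally to the sums in Lemma \ref{flat}, and our bounds do not match. Logarithmic corrections already occur in the geometric case, since $\Lambda^2_{\HH^3}(n)\simeq(n\log n)^{1/2}$ \cite{HMT1}.

\begin{question}
What is $\Lambda^2_{\pi_1M}$ when $M$ has type HH or HS?
\end{question}

\paragraph{Boundary of higher genus.} Our counting estimates and the mixer of Lemma \ref{hmix} are adapted to hyperbolic pieces whose limit set is the whole sphere.

\begin{question}
What are the profiles when some hyperbolic pieces have infinite volume? In particular, which exponents replace $3/5$ when such a piece is adjacent to a Seifert piece?
\end{question}

\end{document}
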